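\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bL}{\mathbb L}
\newcommand{\bT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
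\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dR}{\mathrm{dR}}
\begin{document}

\title{A `Darboux Theorem' for derived Artin stacks\\ in every shift, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Bassat, Brav, Bussi and Joyce found a standard form for the pullback of a $k$-shifted symplectic structure to a minimal atlas $U\to X$, when $k<0$. We find one for the whole formal completion of $X$ along $U$, including the stacky directions. It applies for every $k\in\Z$ and to every (higher) derived Artin stack, with no condition on stabilizers. There are four results.
\smallskip

\noindent{\bf(a)} The formal completion has a minimal `Darboux form', determined by a Hamiltonian and a closed $(k+2)$-form, the twist. Over $\C$ the twist can always be removed holomorphically. For $k<0$ it can be removed algebraically.
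\smallskip

\noindent{\bf(b)} For all $k$, the de Rham class of the symplectic form decides exactly when the Darboux form can be made algebraic, and when it can be made algebraic and untwisted.
\smallskip

\noindent{\bf(c)} Both obstructions occur for every $k\ge0$.
\smallskip

\noindent{\bf(d)} Moduli stacks of perfect complexes on Calabi--Yau varieties of any dimension have algebraic Darboux forms. However, for a K3 surface they need not be \'etale locally Hamiltonian reductions, even where the stabilizer is a torus.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{s1}

Shifted symplectic structures were introduced by Pantev, To\"en, Vaqui\'e and Vezzosi \cite{PTVV}. For $k<0$, Brav, Bussi and Joyce \cite{BBJ} and Bouaziz and Grojnowski \cite{BoGr} proved a Darboux Theorem for $k$-shifted symplectic derived schemes. In suitable local coordinates the form is constant, and the differential is generated by a Hamiltonian.

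Ben-Bassat, Brav, Bussi and Joyce \cite[Th.~1.1]{BBBJ} treated derived Artin $1$-stacks $(X,\omega_X)$, again for $k<0$. They construct a minimal atlas $\varphi:U\to X$ on which $\varphi^*\omega_X$ is standard. This form is degenerate, because $U$ does not see the stacky directions of $X$, and their Hamiltonian does not determine the differentials of the generators of degree $k-1$. For $k>0$ the $2$-form underlying $\varphi^*\omega_X$ is zero, so a different kind of chart is needed.

Park \cite{Park} extended the smooth local theorem to higher stacks and to families, for $k<0$. He also proved an \'etale local theorem for $1$-stacks with affine stabilizers, near points whose stabilizer is reductive. His version for $k=0$ is for `locked' forms, a stronger notion than closed. For $k=0,1,2$, Pym and Safronov \cite{PySa} classified shifted symplectic $L_\infty$-algebroids over a smooth, underived base. In the formal neighbourhood of a single point one has the formal Darboux lemma, as in \cite{KoSo}; see \cite{vGar} for an analytic version for $A_\infty$-algebras.

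We treat all shifts and all derived Artin stacks. Our chart is the formal completion of $X$ along an affine atlas $U$. Its algebra of functions is the Chevalley--Eilenberg algebra $\CE(U/X)$, a filtered cdga. The idea of using such algebras as \'etale charts on Artin stacks is due to Pridham \cite{Prid1,Prid2}; see \cite{BMN,CPTVV} for their relation to formal stacks. The form $\omega_X$ induces a \emph{nondegenerate} closed $2$-form $\varphi^\sharp\omega_X$ on $\CE(U/X)$.

We will present $\CE(U/X)$ by a \emph{standard form model} $(A,Q)$. Here
\[
A=R[[w_1,\ldots,w_r]],
\]
the algebra $R$ is smooth with \'etale coordinates $x_1,\ldots,x_m$, the $w_j$ have nonzero degrees of either sign, and $Q$ is the differential. The classical scheme $t_0(U)$ is closed in $\Spec R$. Write $d$ for the de Rham differential and $\iota$ for contraction with $Q$. The model is in \emph{Darboux form} if, in suitable coordinates,
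\begin{gather}
\varphi^\sharp\omega_X\sim\varpi+\sum_{j=0}^k\frac{\iota^j\eta}{j!},\qquad
\varpi=\sum_a dq_a\,dp_a+\sum_b dz_b\,dz_b,\label{e1}\\
\iota\varpi+\frac{\iota^{k+1}\eta}{(k+1)!}=dH,\qquad
QH+\frac{k\,\iota^{k+2}\eta}{(k+2)!}=0.\label{e2}
\end{gather}
The \emph{Hamiltonian} $H$ has degree $k+1$. The \emph{twist} $\eta$ is a closed $(k+2)$-form in the degree zero coordinates, and is absent if $k<0$. The $z_b$ occur only if $k\equiv2\bmod4$.

For $k\ne0$ we call the Darboux form \emph{untwisted} if $\eta=0$. Then the symplectic form is constant, $Q$ is the Hamiltonian vector field of $H$, and $\{H,H\}=0$. For $k=0$ the form $\eta$ is symplectic, $\varpi$ involves only the $w_j$, and untwisted means that $\eta$ is exact. Definition \ref{darboux} gives the details.

\begin{thm}\label{thmA}
Let $(X,\omega_X)$ be a $k$-shifted symplectic derived Artin $\K$-stack, possibly higher, for any $k\in\Z$, and let $p\in X(\K)$. There are a smooth morphism $\varphi:U\to X$ with $U$ affine, a point $u$ over $p$, and a standard form model $R[[w]]$ of $\CE(U/X)$ with the following properties. The model is minimal, that is, it has $\dim H^i(\bL_X|_p)$ coordinates in each degree $i\in\Z$, and:
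\begin{itemize}
\item[\bf(a)] If $k<0$, it is in untwisted Darboux form over $R$.
\item[\bf(b)] For every $k$, it is in Darboux form over the completion $\hat R$ of $R$ along $t_0(U)$.
\item[\bf(c)] For every $k$, if $\K=\C$, it is in untwisted Darboux form over the ring of holomorphic functions on a neighbourhood of $u$ in $(\Spec R)^{\rm an}$. The symplectic form can be taken to have constant coefficients for $k=0$ as well.
\end{itemize}
\end{thm}

Setting the coordinates of positive degree to zero in (a) recovers \cite[Th.~1.1]{BBBJ}, and supplies the differentials left open there. This is explained in \S\ref{s34}.

It is natural to ask whether (a) holds for all $k$, or at least whether the completion in (b) can be avoided. The next two theorems settle this. Call $\omega_X$ \emph{exact at} $p$ if the class $\varphi^*[\omega_X]\in H^{k+2}_\dR(t_0(U))$ vanishes for some smooth $\varphi:U\to X$ with $U$ affine and $p$ in the image. Call it \emph{extendable at} $p$ if, for some such $\varphi$, this class is pulled back along a morphism from $t_0(U)$ to a smooth $\K$-scheme.

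\begin{thm}\label{thmB}
In the situation of Theorem \ref{thmA}:
\begin{itemize}
\item[\bf(a)] Some minimal model at $p$ is in Darboux form over $R$ if and only if $\omega_X$ is extendable at $p$.
\item[\bf(b)] Some minimal model at $p$ is in untwisted Darboux form over $R$ if and only if $\omega_X$ is exact at $p$.
\end{itemize}
\end{thm}

\begin{thm}\label{thmC}
Let $\K=\C$. For every $k\ge0$ there is a $k$-shifted symplectic derived Artin stack whose form is extendable but not exact at some point. There is another whose form is not extendable at some point. For $k=0$ both are $1$-stacks.
\end{thm}

So $k<0$ is precisely the range in which an algebraic Darboux Theorem holds unconditionally. The main moduli stacks are better behaved.

\begin{thm}\label{thmD}
Let $Y$ be a smooth connected projective variety of dimension $n\ge1$ with trivialized canonical bundle. Let $\cM$ be the derived stack of all perfect complexes on $Y$, with its $(2-n)$-shifted symplectic form $\omega_\cM$.
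\begin{itemize}
\item[\bf(a)] At every point, $\cM$ has a minimal model in Darboux form over $R$. It can be taken untwisted if $n\ne2$.
\item[\bf(b)] Let $Y$ be a complex K3 surface containing a smooth rational curve $C$. Put $E=\cO_C\oplus\cO_C(-1)[1]$ and $G=\Aut(E)=\bG_m^2$. Let $M$ be a smooth affine symplectic variety with a Hamiltonian $G$-action, moment map $\mu$, and fixed point $o\in\mu^{-1}(0)$. Then no \'etale morphism from the derived reduction $[\mu^{-1}(0)/G]$ to $\cM$ which sends $o$ to $E$ and identifies their stabilizers can preserve the symplectic forms.
\end{itemize}
\end{thm}

Our models describe the formal completion along $U$, and not an \'etale neighbourhood in $X$ itself, and we work only over a field. So our results do not contain Park's \'etale or relative theorems. Theorem \ref{thmD}(b) shows that the unconditional analogue of his \'etale theorem for $k=0$ is false.

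Several of our tools are classical. Untwisted Darboux forms are the structures of \cite{AKSZ,Royt}. Twists by closed forms appear in \cite{KlSt}, and the fact that they enter through iterated contractions was explained by Pym and Safronov \cite{PySa} over a smooth base. The automorphism $\exp\iota$ of \S\ref{s31} is a version of Kalkman's \cite{Kalk}. The perturbation argument in \S\ref{s23} follows Halperin and Stasheff \cite{HaSt}.
\medskip

\noindent{\bf Conventions and notation.} The field $\K$ is algebraically closed of characteristic zero. Derived Artin stacks are locally geometric in the sense of \cite{ToVe} and locally finitely presented. As our results are local, we assume in proofs that they are geometric. Classical truncation is written $t_0$. Gradings are cohomological, and cdgas may be unbounded in both directions.

\section{Local models for the completion along an atlas}\label{s2}

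After background in \S\ref{s21}, we construct $\CE(U/X)$ and $\varphi^\sharp$ in \S\ref{s22}, and minimal standard form models in \S\ref{s23}.

\subsection{De Rham complexes and filtered cdgas}\label{s21}

Let $\DR(Y)$ be the Hodge-completed derived de Rham complex of $Y$, with Hodge filtration $F$ and cohomology $H^*_\dR(Y)$. Thus $\gr_F^j\DR(Y)\simeq\Gamma(Y,\Lambda^j\bL_Y)[-j]$. A $k$-shifted closed $2$-form is a cocycle $\omega$ of degree $k+2$ in $F^2\DR(Y)$. We write $\omega\sim\omega'$ if two such are cohomologous in $F^2$, and $[\omega]$ for the class in $H^{k+2}_\dR(Y)$. The form is symplectic if its image in $\gr^2_F$ induces an equivalence $\bT_Y\to\bL_Y[k]$.

We use the following facts about an affine derived scheme $U$ with a $\K$-point $u$.
\begin{itemize}
\item[(F1)] $H^*_\dR(U)=H^*_\dR(t_0(U))$ is Hartshorne's algebraic de Rham cohomology. Over $\C$ it is singular cohomology \cite{Bhat,Good,Hart}.
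\item[(F2)] Zariski locally near $u$ we have $U=\Spec B$, where $B^0$ is smooth of dimension $\dim H^0(\bL_U|_u)$, and $B$ is free over $B^0$, as a graded algebra, on $\dim H^i(\bL_U|_u)$ generators in each degree $i<0$ \cite[Th.~4.1]{BBJ}.
\item[(F3)] For such $U$, every $k$-shifted closed $2$-form with $k<0$ has $[\omega]=0$. This restates \cite[Prop.~5.7(a)]{BBJ}, which is recalled in \cite[Prop.~2.4(a)]{BBBJ}.
\end{itemize}

A \emph{filtered cdga} is a cdga with a complete multiplicative filtration $A=W^0\supset W^1\supset\cdots$. An equivalence is a morphism inducing a quasi-isomorphism on $\gr_W$. These model commutative algebras in complete filtered complexes, where $\gr_W$ is conservative, symmetric monoidal, and commutes with limits and colimits; see \cite{GwPa}. An ordinary cdga is filtered by $W^1=0$.

For a filtered cdga $A$, we define $\DR(A)$ as the de Rham complex of a cofibrant replacement, completed for both $F$ and $W$. Then $\gr_W\gr_F^j\DR(A)\simeq\Lambda^j\bL_{\gr A}[-j]$.

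\subsection{The Chevalley--Eilenberg algebra of an atlas}\label{s22}

We write $Y/Z$ for a morphism $Y\to Z$ of derived Artin stacks. Morphisms between these are commutative squares. For $T,S$ affine, let $\CE(T/S)$ be the Hodge-completed relative de Rham algebra, with its Hodge filtration taken as $W$. It is an $\cO(S)$-algebra, and $\gr\CE(T/S)\simeq\Sym_{\cO(T)}(\bL_{T/S}[-1])$.

\begin{dfn}
Put $\CE(Y/Z)=\lim\CE(T/S)$, where the homotopy limit is over all $T/S\to Y/Z$ with $T,S$ affine.
\end{dfn}

The next lemma is a variant of descent for the cotangent complex, as in \cite{Bhat,PTVV}.

\begin{lem}\label{descent}
For $a,b\ge0$ put $E(Y/Z)=\Gamma\bigl(Y,\bL_Z|_Y^{\otimes a}\otimes\bL_{Y/Z}^{\otimes b}\bigr)$. Then $E(Y/Z)\to\lim E(T/S)$ is an equivalence.
\end{lem}

\begin{proof}
Consider two kinds of cover of $Y/Z$. The first is $Y'/Z$, for a smooth covering family $Y'\to Y$. The second is $Y'/Z'$, for a smooth covering family $Z'\to Z$ and $Y'=Y\times_ZZ'$. We show that both sides satisfy \v Cech descent for these covers. The two sides agree when $Y,Z$ are affine, so the lemma then follows by induction on geometricity, first of $Z$ and then of $Y$.

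Let $Y_\bullet$ be the \v Cech nerve of $Y'\to Y$. In both cases the transitivity triangles give a finite filtration on the \v Cech complex of $E$. One graded piece is the \v Cech complex of a quasi-coherent complex on $Y$, and totalizes to $E(Y/Z)$. The others are sums of terms $\Gamma(Y_\bullet,N\otimes\bL_{Y_\bullet/Y}^{\otimes e})$, with $e\ge1$ and $N$ pulled back from $Y$.

The totalization of such a term, formed after base change to affine $T\to Y$, is an \'etale sheaf in $T$. It vanishes if $T$ lifts to $Y'$, since the nerve is then split and $\bL_{T/T}=0$. Such $T$ form a covering sieve, so the totalization vanishes. Hence the left side satisfies descent.

On affine pairs, $E$ is a sheaf for the topology in which $T'/S'$ covers $T/S$ if $T'\to T$ and $S'\to S$ are \'etale covers. Locally in this topology, every $T/S\to Y/Z$ lifts to a given cover of either kind. Hence the right side satisfies descent too.
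\end{proof}

\begin{prop}\label{sharp}
Let $\varphi:U=\Spec B\to X$ be smooth, and put $\mathcal A=\CE(U/X)$.
\begin{itemize}
\item[\bf(a)] $\gr\mathcal A\simeq\Sym_B(\bL_{U/X}[-1])$.
\item[\bf(b)] There is a morphism $\varphi^\sharp:\DR(X)\to\DR(\mathcal A)$ preserving $F$, natural in $U$, whose composition with $\DR(\mathcal A)\to\DR(U)$ is $\varphi^*$.
\item[\bf(c)] There is an equivalence $\varphi^*\bL_X\simeq\bL_{\mathcal A}\otimes_{\mathcal A}B$. For a closed $2$-form $\omega$ on $X$, it identifies the restrictions to $U$ of the $2$-forms underlying $\omega$ and $\varphi^\sharp\omega$, as sections of the exterior squares.
\end{itemize}
\end{prop}

\begin{proof}
Symmetric powers are natural summands of tensor powers, so (a) follows from Lemma \ref{descent}.

For (b), the maps $\cO(S)\to\CE(T/S)\leftarrow\mathcal A$ give
\[
\DR(X)\longrightarrow\lim\DR(S)\longrightarrow\lim\DR(\CE(T/S))\longleftarrow\DR(\mathcal A).
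\]
We claim that the last map is an equivalence on each $\gr_W^q\gr_F^j$. For a cdga $C$ and a module $N$, the weight $q$ part of $\Lambda^j\bL_{\Sym_CN}$ has a natural finite filtration with pieces
\[
\Lambda^a\bL_C\otimes\Lambda^bN\otimes\Sym^cN,\qquad a+b=j,\quad b+c=q.
\]
Take $C=\cO(T)$ and $N=\bL_{T/S}[-1]$, and filter further using $\bL_S|_T\to\bL_T\to\bL_{T/S}$. Do the same for $U/X$, using (a). The resulting pieces are shifts of natural summands of the functors in Lemma \ref{descent}, which proves the claim. Inverting the last map defines $\varphi^\sharp$. Passing to $\gr_W^0$ gives $\varphi^*$.

For (c), put $\bar\bL(T/S)=\bL_{\CE(T/S)}\otimes_{\CE(T/S)}\cO(T)$. Its filtration has just two graded pieces, $\bL_T$ and $\bL_{T/S}[-1]$. Present $\cO(T)$ as a semi-free $\cO(S)$-algebra on generators $t_i$. Then $\CE(T/S)$ is the completed semi-free $\cO(S)$-algebra on the $t_i$ and $dt_i$. So the cone of $\bL_S|_T\to\bar\bL(T/S)$ is a shift of the cone of the identity of $\bL_{T/S}$, and is acyclic.

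By Lemma \ref{descent}, the limits of $\bL_S|_T$, of $\bar\bL(T/S)$, and of their exterior squares are the corresponding objects for $U/X$. This gives the equivalence. The statement on $2$-forms holds in the limit by the construction of $\varphi^\sharp$.
\end{proof}

\subsection{`Standard form' models}\label{s23}

\begin{dfn}\label{standard}
Let $R$ be a smooth $\K$-algebra with \'etale coordinates $x_1,\ldots,x_m$, and let $w_1,\ldots,w_r$ be graded commuting variables of nonzero degrees. The degree $n$ part of $A=R[[w]]$ consists of all, possibly infinite, $R$-linear combinations of monomials of degree $n$. We call the $x_i$ and $w_j$ \emph{coordinates}, and those of positive degree \emph{ghosts}. Let $W^q$ consist of the series whose monomials all contain at least $q$ ghosts.

Let $Q=\sum Q(x_i)\partial_{x_i}+\sum Q(w_j)\partial_{w_j}$ have degree $1$ and square zero. It preserves $W$, as every monomial of positive degree contains a ghost. Put $B=A/W^1$, and write $H^0(B)=R/\fa$.

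A \emph{standard form model} of $X$ at $p$ consists of a smooth $\varphi:U\to X$ with $U$ affine, a point $u$ over $p$, and an equivalence of filtered cdgas $(A,Q)\simeq\CE(U/X)$. In particular $U=\Spec B$. The model is \emph{minimal} if it has $\dim H^i(\bL_X|_p)$ coordinates in each degree $i$.
\end{dfn}

The ghosts of a minimal model of a $1$-stack have degree $1$. In that case every homogeneous element of $A$ is a polynomial in the $w_j$.

\begin{rem}\label{shrink}
Let $R\to R'$ be \'etale, with a point over $u$, and put $U'=U\times_{\Spec R}\Spec R'$. The same formula for $Q$ makes $A'=R'[[w]]$ a model of $\CE(U'/X)$, compatibly with $A\simeq\CE(U/X)$. Indeed $\gr A\to\gr A'$ is \'etale, so $A\to A'$ has zero cotangent complex. Hence $A'\to\cO(U')$ lifts, under $A$, through the tower of square-zero extensions $\CE(U'/X)/W^q$. The lift is an equivalence by Proposition \ref{sharp}(a). We call this operation \emph{shrinking}. It preserves minimality.
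\end{rem}

\begin{thm}\label{models}
Let $\tilde U\to X$ be smooth with $\tilde U$ affine, and let $\tilde u$ lie over $p$. Then $X$ has a minimal standard form model at $p$ for which $\varphi$ factors through $\tilde U$.
\end{thm}

\begin{proof}
\emph{Step 1: the atlas.} We argue as in \cite[Th.~2.8]{BBBJ}. Choose functions on $\tilde U$, vanishing at $\tilde u$, whose differentials map to a basis of the image of $H^0(\bL_{\tilde U}|_{\tilde u})\to H^0(\bL_{\tilde U/X}|_{\tilde u})$. Let $(U,u)$ be their derived zero locus. Then $\bL_{U/X}|_u$ has no negative cohomology, so $U\to X$ is smooth near $u$ by \cite[\S2.2.5]{ToVe}. Also $H^0(\bL_U|_u)\to H^0(\bL_{U/X}|_u)$ is zero. Putting $N=\bL_{U/X}[-1]$, we obtain
\[
H^i(\bL_X|_p)\cong H^i(\bL_U|_u)\quad(i\le0),\qquad H^i(\bL_X|_p)\cong H^i(N|_u)\quad(i\ge1).
\]
Localize so that $U=\Spec B$ as in (F2), and so that the perfect module $N$ is semi-free with $\dim H^i(N|_u)$ generators in degree $i$. We may also assume that $R=B^0$ has \'etale coordinates, and is the quotient of a polynomial ring $\K[t]$ by a regular sequence $g_1,\ldots,g_l$.

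\emph{Step 2: a free model.} Let $\tilde R=\K[t,\zeta_1,\ldots,\zeta_l]$ be the Koszul resolution of $R$. Cocycles lift along surjective quasi-isomorphisms. So we can lift the generators of $\Sym_BN$ one at a time, obtaining a finitely generated semi-free cdga $(P,Q_0)$ over $\tilde R$ with $P\otimes_{\tilde R}R=\Sym_BN$. It has a weight grading, with the generators of $N$ in weight $1$.

Let $(\mathcal A,Q_{\mathcal A})$ be a filtered cdga representing $\CE(U/X)$. As $P$ is cofibrant, Proposition \ref{sharp}(a) gives a quasi-isomorphism $f_0:P\to\gr\mathcal A$. Let $\hat P$ be the completion of $P$ by weight. We construct a differential $Q$ on $\hat P$ and a cdga morphism $f:\hat P\to\mathcal A$ with associated gradeds $Q_0$ and $f_0$.

Start with $Q=Q_0$ and any algebra map $f$ lifting $f_0$. Suppose that $Q^2$ and $e=Q_{\mathcal A}f-fQ$ raise the filtration by at least $q\ge1$. Let $a\in\Der(P,P)$ and $b\in\Der(P,\gr\mathcal A)$ be their leading terms, of weight $q$, and write $\partial$ for the differentials of these complexes. The identities $[Q,Q^2]=0$ and $Q_{\mathcal A}e+eQ=-fQ^2$ give $\partial a=0$ and $\partial b=-f_0a$.

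Since $P$ is semi-free, $f_0:\Der(P,P)\to\Der(P,\gr\mathcal A)$ is a quasi-isomorphism. So there are $a',b'$ of weight $q$ with
\[
a+\partial a'=0,\qquad b+\partial b'-f_0a'=0.
\]
Replace $Q$ by $Q+a'$, and add a lift of $b'$ to $f$ on the generators. Now $Q^2$ and $e$ raise the filtration by at least $q+1$. The process converges, and its limit is an equivalence $f:(\hat P,Q)\to\mathcal A$.

\emph{Step 3: removing the Koszul variables.} Let $A$ be the quotient of $\hat P$ by the dg ideal generated by the $\zeta_j$ and $Q\zeta_j$. In $\hat P/(\zeta)$ the leading terms of the $Q\zeta_j$ are the regular sequence $g_j$. So $A$ is complete, $\gr A=P/(\zeta,g)=\Sym_BN$, and $\hat P\to A$ is an equivalence. As $R$ is smooth, the map $A^0\to R$ has a section. Together with lifts of the remaining generators, it defines a map $R[[w]]\to A$. This is an isomorphism on $\gr_W$, hence an isomorphism. The model is minimal by Step 1.
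\end{proof}

\section{`Darboux form' models in every shift}\label{s3}

Fix a minimal standard form model $A=R[[w]]$. In \S\ref{s31} we compute its de Rham cohomology. Section \ref{s32} defines Darboux forms and constructs Darboux coordinates. Theorems \ref{thmA} and \ref{thmB} are proved in \S\ref{s33}, and \S\ref{s34} draws two consequences.

\subsection{The de Rham complex of a standard form model}\label{s31}

By a \emph{coefficient ring} $\cR$ we mean one of the following:
\begin{itemize}
\item the ring $R$;
\item if $\K=\C$, the ring $\cO(\Delta)$ of holomorphic functions on a polydisc $\Delta\subset(\Spec R)^{\rm an}$ about $u$;
\item the $\fa$-adic completion of either of these.
\end{itemize}
All are flat over $R$. For $\cO(\Delta)$ this follows from Cartan's Theorem B, and adic completion preserves flatness over a noetherian ring. The formula for $Q$ defines a differential on $A_\cR=\cR[[w]]$. Write $\fm$ for the ideal generated by the $w_j$.

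For $\cO(\Delta)$, shrinking means making $\Delta$ smaller. For $\hat R$, it means shrinking $R$ and completing again. In all cases an element of $\cR$ which is nonzero at $u$ becomes an invertible square after shrinking. For completions this uses Hensel's Lemma.

Let $\Omega(A_\cR)$ consist, in each total degree, of all $\cR$-linear combinations of monomials in the $w_j$, $dx_i$ and $dw_j$, where $d$ has degree $1$. Signs follow the total degree. A `$j$-form of degree $i$' has total degree $i+j$. Extend $Q$ to a derivation $\delta$ anticommuting with $d$, and put $D=d+\delta$. The filtration $F$ counts differentials, and $W$ counts ghosts and their differentials.

K\"ahler differentials compute the cotangent complex of $\gr A$. So $\DR(A)\to(\Omega(A),D)$ is an equivalence on $\gr_W\gr_F$, and we regard $\varphi^\sharp\omega_X$ as a cocycle in $F^2\Omega(A)$.

Let $\iota$ be the derivation with $\iota f=0$ and $\iota(df)=Qf$ for $f\in A_\cR$. On finite sums of forms, $\Theta=\exp\iota$ is an algebra automorphism, and
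\begin{equation}\label{kalk}
\Theta d=D\Theta.
\end{equation}
It is enough to check this on $f$ and $df$, where it follows from $\Theta(df)=Df$ and $D^2=0$. On infinite sums of forms $\Theta$ need not converge, and this is the reason for completing $R$.

\begin{lem}\label{derham}
Let $\cR$ be $R$ or $\cO(\Delta)$, with $\fa$-adic completion $\hat\cR$. Write $\Omega^\bullet_{\hat\cR}=\Omega_R^\bullet\otimes_R\hat\cR$.
\begin{itemize}
\item[\bf(a)] $F^j\Omega(A_\cR)\to F^j\Omega(A_{\hat\cR})$ is a quasi-isomorphism for all $j\ge0$.
\item[\bf(b)] $\Theta:(\Omega^\bullet_{\hat\cR},d)\to(\Omega(A_{\hat\cR}),D)$ is a quasi-isomorphism.
\item[\bf(c)] The restriction $\Omega(A)\to\Omega(B)\simeq\DR(U)$ is a quasi-isomorphism. For $\eta\in\Omega^\bullet_R$, it sends $\Theta\eta$ to the pullback of $\eta$ along $U\to\Spec R$.
\end{itemize}
\end{lem}

\begin{proof}
(a) On $\gr_W\gr_F$ the map is $N\otimes_R\cR\to N\otimes_R\hat\cR$ for a dg $B$-module $N$. The cohomology of $N$ is killed by $\fa$. Both rings are flat over $R$, and they agree modulo $\fa$. So the map is a quasi-isomorphism, and (a) follows by completeness.

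(b) Let $J\subset\Omega(A_{\hat\cR})$ be the ideal generated by $\fa$ and the $w_j,dx_i,dw_j$. The algebra is $J$-adically complete in each degree. For any coordinate $t$ we have $Qt\in J$: it lies in $\fm$ if its degree is nonzero, and in $\fa+\fm$ otherwise. So $d$ and $D$ preserve $J$, and the substitutions $dt\mapsto dt\pm Qt$ converge and are mutually inverse. By \eqref{kalk}, $\Theta$ extends to an isomorphism
\[
(\Omega(A_{\hat\cR}),d)\longrightarrow(\Omega(A_{\hat\cR}),D).
\]
The operator counting the factors $w_j$ and $dw_j$ is the commutator of $d$ with contraction by $\sum w_j\partial_{w_j}$. Hence the inclusion of $\Omega^\bullet_{\hat\cR}$ in the left side is a quasi-isomorphism.

(c) As $Qx_i\in W^1$, restriction sends $\Theta\eta$ to $\eta$, for forms with coefficients in $R$ or $\hat R$. Now apply (a) and (b) to both $A$ and $B$.
\end{proof}

\subsection{`Darboux form' coordinates}\label{s32}

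We allow changes of coordinates $(x,w)\mapsto(x',w')$ on $A_\cR$, where $x'_i\in x_i+\fm$ has degree zero, and the $w_j'\in\fm$ are homogeneous and form an $\cR$-basis of $\fm/\fm^2$. Taylor's formula $f\mapsto f(x')$ embeds $\cR$ in $A_\cR$ and identifies $A_\cR$ with $\cR[[w']]$. We write $\eta(x')$ for the image of a form $\eta\in\Omega^\bullet_\cR$. The ideal $W^1$ is generated by the elements of positive degree, so $W$ counts ghosts in any coordinates. Also $x_i'\equiv x_i$ modulo $W^1$.

\begin{dfn}\label{darboux}
The model is in \emph{Darboux form over} $\cR$ if there are coordinates $(x,w)$ on $A_\cR$ and the following data, such that \eqref{e1} holds in $F^2\Omega(A_\cR)$ and \eqref{e2} holds.
\begin{itemize}
\item[(i)] A division of the coordinates into pairs $(q_a,p_a)$ with $\deg q_a+\deg p_a=k$, and single coordinates $z_b$ of odd degree $k/2$. If $k=0$, only the $w_j$ are divided in this way. This defines $\varpi$ as in \eqref{e1}.
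\item[(ii)] A closed form $\eta\in\Omega^{k+2}_\cR$, which we identify with $\eta(x)$. It is symplectic if $k=0$. If $k<0$ we set $\eta=0$ and omit all terms containing it.
\item[(iii)] An element $H\in A_\cR^{k+1}$.
\end{itemize}
It is \emph{untwisted} if $k\ne0$ and $\eta=0$, or if $k=0$ and $\eta$ is exact.
\end{dfn}

The first equation of \eqref{e2} determines $Q$ from $H$ and $\eta$. For $k\le0$ this is immediate from nondegeneracy. For $k\ge1$, let $y_i$ be the partner of $x_i$. Since $\iota^{k+1}\eta$ is a combination of the $dx_i$, the other components give $Q$ on all coordinates except the $y_i$. The $dx_i$ components then give $Qy_i$.

\begin{lem}\label{master}
Given data {\rm(i)--(iii)}, the $D$-cocycle $\Theta(\eta+\varpi-dH)$ lies in $F^2$ if and only if \eqref{e2} holds. It then equals $\varpi+\sum_{j=0}^k\iota^j\eta/j!$.
\end{lem}

\begin{proof}
The part of form degree at least $2$ is as stated. The $1$-form part vanishes exactly when the first equation of \eqref{e2} holds. Put $\tau=\iota^{k+2}\eta/(k+2)!$. Applying $\iota$ to that equation gives $\iota^2\varpi=QH-(k+2)\tau$. So the $0$-form part is
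\[
\tau+\tfrac12\iota^2\varpi-QH=-\tfrac12(QH+k\tau).\qedhere
\]
\end{proof}

We next prove a graded Darboux lemma. Since degrees of both signs occur, we have to change the $x_i$, and this moves $\eta(x)$. The form $\gamma$ below keeps track of the effect.

\begin{lem}\label{coords}
Let $\eta\in\Omega^{k+2}_\cR$ be closed, with $\eta=0$ if $k<0$. Let $\lambda$ be a $1$-form of degree $k$ on $A_\cR$. Suppose that $d\lambda$ is nondegenerate at $u$ if $k\ne0$, and that $\eta+d\lambda$ is nondegenerate at $u$ if $k=0$. After shrinking, there are coordinates $(x',w')$, divided as in Definition {\rm\ref{darboux}(i)}, a closed $\eta'\in\Omega^{k+2}_\cR$, and a $(k+1)$-form $\gamma$ of degree $0$, such that
\[
\eta'(x')=\eta(x)+d\gamma,\qquad d\bigl(\lambda-\iota^k\gamma/k!\bigr)=\varpi.
\]
If $k<0$, the terms in $\gamma$ are omitted. If $k\ne0$ then $\eta'=\eta$. If $k=0$ then $\eta'$ is symplectic and $\eta'-\eta$ is exact.
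\end{lem}

\begin{proof}
The \emph{order} of a monomial is its number of factors $w_j$ and $dw_j$. Write $O(n)$ for forms whose monomials have order at least $n$. This filtration is independent of the coordinates. It is preserved by $d$, and $\iota$ maps $O(n)$ to $O(n-1)$. In this proof $\equiv$ denotes equality of $1$-forms modulo exact ones.

We make a sequence of coordinate changes. Changing only the $w_j$ does not affect $\eta(x)$. Suppose $k\ge0$ and we replace $x$ by $x+v$, with $v_i\in\fm^n$. Let $\eta_i$ be the contraction of $\eta$ with $\partial_{x_i}$. The homotopy formula gives
\[
\eta(x+v)=\eta(x)+d\gamma_v,\qquad\gamma_v=\sum_iv_i\int_0^1\eta_i(x+tv)\,dt.
\]
Whenever we make such a change, we add $\gamma_v$ to $\gamma$ and replace $\lambda$ by $\lambda-\iota^k\gamma_v/k!$. We have
\begin{align}
\gamma_v&=\textstyle\sum_iv_i\eta_i+O(2n)&&\text{if }k=0,\label{g0}\\
\iota^k\gamma_v&=\textstyle\sum_ie_i\,dx_i+O(2n+1),\quad e_i\in\fm^{n+1},&&\text{if }k\ge1.\label{g1}
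\end{align}
To see \eqref{g1}, note that each term of $\iota^k\gamma_v$ contains a factor $v_i$, one factor $dx_j$ or $dv_j$, and $k$ factors $Qx_l$ or $Qv_l$. The latter have degree $1$, so they lie in $\fm$.

If $k\ne0$, write $y_i$ for the coordinates of degree $k$, and $s_j$ for the other $w_j$. If $k=0$, write $s_j$ for all the $w_j$, and omit every term containing a $y_i$. Once the $s_j$ have been divided into pairs and single coordinates, put
\[
\lambda_s=\textstyle\sum q_a\,dp_a+\sum z_b\,dz_b,\qquad\lambda_{\rm st}=\sum y_i\,dx_i+\lambda_s,
\]
where $\lambda_s$ involves only the $s_j$. Then $d\lambda_{\rm st}=\varpi$.
\smallskip

\emph{Step 1: we arrange that $\lambda\equiv\lambda_{\rm st}+O(3)$.} First let $k\ne0$. There are no terms of order $0$. Integrating by parts in order $1$ gives
\[
\lambda\equiv\textstyle\sum_i\ell_i\,dx_i+\sum_{j,l}b_{jl}\,s_j\,ds_l+\sum_ie_i\,dx_i+O(3),
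\]
where $\ell_i$ is $\cR$-linear in the $y$'s, $b_{jl}\in\cR$, and $e_i\in\fm^2$. No $y_i$ occurs in the second sum, as the other variable in such a term would have degree $0$.

By nondegeneracy at $u$, after shrinking we may take the $\ell_i$ as the new $y_i$, and $\sum b_{jl}\,ds_j\,ds_l$ is nondegenerate over $\cR$. Shrinking again, we bring this pairing to standard form by an $\cR$-linear change of the $s_j$. We use dual bases in degrees other than $k/2$. In degree $k/2$ we use a symplectic basis if $k/2$ is even, and an orthonormal basis if it is odd.

The second sum now differs from $\lambda_s$ by an exact form and terms $e'_i\,dx_i$ with $e'_i\in\fm^2$. Thus
\begin{equation}\label{step1}
\lambda\equiv\lambda_{\rm st}+\textstyle\sum_ie_i\,dx_i+O(3)
\end{equation}
for new $e_i\in\fm^2$. Replacing $y_i$ by $y_i+e_i$ finishes this case.

Now let $k=0$, and let $\lambda_0\in\Omega^1_\cR$ be the order $0$ part of $\lambda$. Replace $(\eta,\lambda)$ by $(\eta+d\lambda_0,\lambda-\lambda_0)$, and add $\lambda_0$ to $\gamma$. The new $\eta$ is $\eta'$. There are no terms of order $1$, so $\eta$ and $\sum b_{jl}\,ds_j\,ds_l$ are separately nondegenerate at $u$. After shrinking, $\eta$ is symplectic, and we reach \eqref{step1} as before. Solve $\sum v_i\eta_i=\sum e_i\,dx_i$ with $v_i\in\fm^2$, and replace $x$ by $x+v$. By \eqref{g0} this removes the $e_i$.
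\smallskip

\emph{Step 2: if $\lambda\equiv\lambda_{\rm st}+O(n)$ with $n\ge3$, we improve the error to $O(n+1)$.} Integrating the $dy_i$ terms by parts, write
\[
\lambda\equiv\lambda_{\rm st}+\textstyle\sum_jg_j\,ds_j+\sum_iy_i\,dv_i+\sum_ie_i\,dx_i,\qquad g_j,v_i\in\fm^{n-1},\quad e_i\in\fm^n.
\]
As $d\lambda_s$ is constant and nondegenerate in the $s_j$, there are $h_j\in\fm^{n-1}$ with
\[
\lambda_s(s+h)\equiv\lambda_s(s)+\textstyle\sum g_j\,ds_j+O(2n-2).
\]
Since $2n-2\ge n+1$, replacing $s$ by $s+h$ removes the $g_j$. If $k=0$, we then remove the $e_i$ as in Step 1, with error $O(2n)$.

If $k\ne0$, replace $x$ by $x+v$. This absorbs $\sum y_i\,dv_i$ into $\lambda_{\rm st}$. By \eqref{g1}, the accompanying change of $\lambda$ only alters the $e_i$ within $\fm^n$, up to $O(2n-1)$. Rewriting $e_i\,dx_i$ in the new coordinates also costs $O(2n-1)$. Finally we replace $y_i$ by $y_i+e_i$.
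\smallskip

Step 2 needs no shrinking. It changes the coordinates and $\gamma$ by terms in $O(n-1)$, so these converge as $n\to\infty$. The limit has the required properties.
\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{s33}

Write $\omega=\varphi^\sharp\omega_X$. Both theorems follow from the next proposition.

\begin{prop}\label{main}
Let $\eta\in\Omega_\cR^{k+2}$ be closed, with $\eta=0$ if $k<0$. Suppose that $\omega$ and $\Theta\eta$ are cohomologous in $(\Omega(A_\cR),D)$. Then after shrinking, the model is in Darboux form over $\cR$. The twist is $\eta$ if $k\ne0$, and differs from $\eta$ by an exact form if $k=0$.
\end{prop}

\begin{proof}
Write $\omega=\Theta\eta+D\beta$. Let $\lambda$ and $\beta_2$ be the $1$-form and $2$-form parts of $\beta$. The $2$-form part of $\omega$ is
\[
\omega_2=\iota^k\eta/k!+d\lambda+\delta\beta_2.
\]
The fibre of the module of $1$-forms at $u$ has the $dx_i,dw_j$ as a basis. By Proposition \ref{sharp}(c) its cohomology is $H^*(\bL_X|_p)$, so by minimality its differential is zero. Hence $\delta\beta_2$ vanishes at $u$, and Proposition \ref{sharp}(c) shows that $\omega_2$ is nondegenerate at $u$. If $k\ge1$ then $\iota^k\eta$ also vanishes at $u$. So Lemma \ref{coords} applies.

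With its notation, \eqref{kalk} gives
\[
\omega=\Theta\bigl(\eta'(x')\bigr)+D(\beta-\Theta\gamma).
\]
The $1$-form part of $\beta-\Theta\gamma$ is $\lambda'=\lambda-\iota^k\gamma/k!$, and $d\lambda'=\varpi$. Let $\Phi$ be its $0$-form part, and put $H=\iota\lambda'-\Phi$. Then $\Phi+\lambda'=\Theta(\lambda'-H)$. The rest of $\beta-\Theta\gamma$ lies in $F^2$, so discarding it changes $\omega$ by a coboundary in $F^2$. Therefore
\[
\Theta\bigl(\eta'(x')\bigr)+D\Theta(\lambda'-H)=\Theta\bigl(\eta'(x')+\varpi-dH\bigr)
\]
lies in $F^2$ and is equivalent to $\omega$. Lemma \ref{master} now gives \eqref{e1} and \eqref{e2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take a minimal model from Theorem \ref{models}. If $k<0$ then $\varphi^*[\omega_X]=0$ by (F3). So $\omega$ is $D$-exact in $\Omega(A)$ by Lemma \ref{derham}(c). Proposition \ref{main} gives (a), and hence (b) and (c) for $k<0$.

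Let $k\ge0$. By Lemma \ref{derham}(b), $\omega$ is cohomologous over $\hat R$ to $\Theta\eta$ for a closed $\eta\in\Omega^{k+2}_{\hat R}$. Proposition \ref{main} gives (b).

For (c) we use the Poincar\'e lemma of \cite[Ch.~IV, Th.~1.1]{Hart}: the holomorphic de Rham complex of a smooth variety, completed along a closed subscheme, resolves the constant sheaf $\C$ on that subscheme. Since $k+2>0$, the form $\eta$ becomes exact over the completion of $\cO(\Delta)$ for small $\Delta$. By Lemma \ref{derham}(a), $\omega$ is then $D$-exact over $\cO(\Delta)$ itself. Apply Proposition \ref{main} with $\eta=0$. If $k=0$, finally replace the $x_i$ by holomorphic Darboux coordinates for the resulting symplectic form on $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose a model is in Darboux form over $R$. As $\varpi-dH$ is $d$-exact, Lemma \ref{master} shows that $\omega$ is cohomologous to $\Theta(\eta(x))$. Restricting to $U$, we find that $\varphi^*[\omega_X]$ is the pullback of $[\eta]$ along $t_0(U)\to\Spec R$. This proves `only if' in (a) and (b).

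Conversely, if $\omega_X$ is exact at $p$, Theorem \ref{models} gives a minimal model with $\varphi^*[\omega_X]=0$. Lemma \ref{derham}(c) and Proposition \ref{main}, with $\eta=0$, prove (b).

If $\omega_X$ is extendable at $p$, we get in the same way a minimal model for which $\varphi^*[\omega_X]$ is pulled back along some $g:t_0(U)\to M$, with $M$ smooth. We may assume that $k\ge0$ and, after shrinking, that $M$ is affine and \'etale over $\bA^n$. Extend $t_0(U)\to\bA^n$ to $\Spec R$. Then $\Spec R\times_{\bA^n}M$ is \'etale over $\Spec R$, and $g$ defines a section over $t_0(U)$. This section is open and closed in the preimage of $t_0(U)$, and we invert a function to remove the rest of that preimage.

After this shrinking, $g$ extends to $\Spec R$. So $\varphi^*[\omega_X]$ is the pullback of the class of a closed form $\eta\in\Omega_R^{k+2}$. Lemma \ref{derham}(c) and Proposition \ref{main} prove (a).
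\end{proof}

\subsection{Restriction to the atlas}\label{s34}

Let $k<0$ and let $X$ be a $1$-stack. In Theorem \ref{thmA}(a) the ghosts $c_j$ have degree $1$, their partners $b_j$ have degree $k-1$, and the other coordinates have degrees in $[k,0]$. Let $B'\subset B$ be generated by $R$ and these other coordinates. Let $\varpi'$ be $\varpi$ without the terms $db_j\,dc_j$.

The element $H'=H|_{c=0}$ has degree $k+1$, so it lies in $B'$. Reducing \eqref{e1} and \eqref{e2} modulo $W^1$ gives
\[
\varphi^*\omega_X\sim\varpi',\qquad\iota\varpi'=dH',\qquad QH'=0.
\]
So $B'$ is a dg subalgebra, in the Darboux form of \cite{BBJ} up to sign conventions, and $B$ is free over $B'$ on the $b_j$. This is the description in \cite[Th.~2.10]{BBBJ}. In addition, \eqref{e2} gives the remaining differentials:
\[
Qb_j=\pm\,\partial H/\partial c_j\big|_{c=0}\quad\text{in }B.
\]

For $k=0$ we obtain a classical statement, parallel to the critical atlases of \cite[Cor.~2.11]{BBBJ}.

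\begin{cor}\label{coiso}
Let $k=0$, and let $\omega_X$ be extendable at $p$. There is a smooth affine symplectic variety $\Spec R$ of dimension $\dim H^0(\bL_X|_p)$, with an ideal $\fa$ generated by $\dim H^1(\bL_X|_p)$ functions, such that $\{\fa,\fa\}\subset\fa$ and $\Spec R/\fa$ has a smooth morphism to $t_0(X)$ with $p$ in its image.
\end{cor}

\begin{proof}
Take a Darboux form over $R$. Modulo the coordinates of negative degree we have $H=\sum\mu_ac_a$, where $\mu_a\in R$ and the $c_a$ are the ghosts of degree $1$. By \eqref{e2} the $\mu_a$ generate $\fa$.

Now expand $QH=0$ modulo the coordinates of negative degree. The terms $Q(x_i)\,\partial H/\partial x_i$ sum to $\pm\sum\{\mu_a,\mu_b\}c_ac_b$. Every other term has a factor $\partial H/\partial c$ for some ghost $c$. This factor is one of the $\mu_a$ if $\deg c=1$, and has negative degree otherwise. Hence $\{\mu_a,\mu_b\}\in\fa$.
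\end{proof}

\section{Obstructions to algebraic Darboux forms}\label{s4}

In this section $\K=\C$. We recall a fact from Hodge theory in \S\ref{s41}, and use it in \S\ref{s42} to prove Theorem \ref{thmC}.

\subsection{Logarithmic forms}\label{s41}

A regular $q$-form on a smooth variety $V$ is \emph{logarithmic} if it has logarithmic poles on a normal crossings compactification. By Deligne \cite[\S3.2]{Deli}, such forms are closed, are preserved by pullback, and map isomorphically onto the step $F^qH^q(V,\C)$ of the Hodge filtration. Pullback maps are strict for this filtration \cite[Th.~2.3.5]{Deli}. We deduce:

\begin{lem}\label{log}
Let $\sigma$ be a logarithmic $q$-form on $V$.
\begin{itemize}
\item[\bf(a)] If $[\sigma]=0$, then $\sigma=0$.
\item[\bf(b)] If $h:V\to M$ is a morphism to a smooth variety and $[\sigma]\in h^*H^q(M,\C)$, then $\sigma=h^*\alpha$ for a logarithmic $q$-form $\alpha$ on $M$.
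\end{itemize}
\end{lem}

\subsection{Proof of Theorem \ref{thmC}}\label{s42}

Fix $k\ge0$. Let $Z$ be an affine local complete intersection variety, with a point $z$ and a class $\beta\in H^{k+2}_\dR(Z)$. As $Z$ is affine, $\DR(Z)/F^{k+2}$ has cohomology only in degrees at most $k+1$. So $\beta$ is represented by a cocycle $\tilde\beta\in F^{k+2}\DR(Z)$.

The shifted cotangent stack $\pi:T^*[k]Z\to Z$ has an exact $k$-shifted symplectic form $\omega_{\rm can}$ \cite[Prop.~1.21]{PTVV}. Put
\[
\omega_X=\omega_{\rm can}+\pi^*\tilde\beta,
\]
and let $p$ be the point of the zero section over $z$. If $k\ge1$ the underlying $2$-form is unchanged. If $k=0$ the tangent complex at $p$ is $\bT_Z|_z\oplus\bL_Z|_z$, and $\pi^*\tilde\beta$ only pairs the first summand with itself. So in both cases $\omega_X$ is symplectic on an open neighbourhood $X$ of $p$. For $k=0$ this is a $1$-stack, because $\bL_Z$ has amplitude in $[-1,0]$.

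Let $\varphi:U\to X$ be smooth with $p$ in its image. The zero section lifts to $U$ on an affine \'etale neighbourhood $Z'$ of $z$. Along this lift $Z'\to t_0(U)$, the class $\varphi^*[\omega_X]$ pulls back to $\beta|_{Z'}$.

Let $\sigma=(dt_1/t_1)\wedge\cdots\wedge(dt_{k+2}/t_{k+2})$, a logarithmic volume form on $\bG_m^{k+2}$.
\smallskip

\emph{First example.} Take $Z=\bG_m^{k+2}$ and $\beta=[\sigma]$. Then $[\omega_X]$ is pulled back from the smooth variety $Z$, so $\omega_X$ is extendable at $p$. By Lemma \ref{log}(a) we have $\beta|_{Z'}\ne0$ for every $Z'$, so it is not exact at $p$.
\smallskip

\emph{Second example.} Let
\[
C=\Spec\bigl\{f\in\C[t_1,t_1^{-1}]:f'(1)=0\bigr\},
\]
a curve with one ordinary cusp. Take $Z=C\times\bG_m^{k+1}$, with $z$ over the cusp. The normalization $\nu:\bG_m^{k+2}\to Z$ is a homeomorphism, so by (F1) there is a class $\beta$ with $\nu^*\beta=[\sigma]$.

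Suppose that $\omega_X$ is extendable at $p$. Then for some $Z'$, the class $\beta|_{Z'}$ is pulled back along a morphism $Z'\to M$ to a smooth variety. Let $V=Z'\times_Z\bG_m^{k+2}$, and let $h$ be the composition $V\to Z'\to M$. Lemma \ref{log}(b) gives $\sigma|_V=h^*\alpha$ for a form $\alpha$ on $M$.

At a point of $V$ over $z$, the vector $\partial/\partial t_1$ is killed by $d\nu$. As $Z'\to Z$ is \'etale, it is also killed by $dh$. So $h^*\alpha$ vanishes at that point, whereas $\sigma|_V$ is a volume form. This contradiction proves Theorem \ref{thmC}.\qed

\section{Moduli of complexes on Calabi--Yau varieties}\label{s5}

We prove Theorem \ref{thmD}(a) in \S\ref{s51}, and (b) in \S\ref{s52}. The stack $\cM$ is locally geometric and locally finitely presented by \cite{ToVa}. Up to a constant, $\omega_\cM$ is the integral over $Y$ of the Chern character ${\rm ch}_2$ of the universal complex \cite[\S2.1, \S2.3]{PTVV}.

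\subsection{Algebraic Darboux forms}\label{s51}

For a perfect complex $\cE$ on $T\times Y$, let $\kappa(\cE)\in H^{4-n}_\dR(T)$ be the pullback of $[\omega_\cM]$ along the classifying map. It is natural in $T$. The Chern character is additive in exact triangles (see \cite{HSS}), so $\kappa(\cE)$ depends only on the class of $\cE$ in $K_0(T\times Y)$, and is additive in this class.

\begin{lem}\label{ktheory}
Let $n\le2$, let $T$ be a classical affine scheme of finite type with a $\K$-point $u$, and let $\cE$ be perfect on $T\times Y$. On an \'etale neighbourhood of $u$, the class of $\cE$ in $K_0$ is an integer combination of line bundles and, if $n=2$, structure sheaves of graphs of morphisms $T\to Y$.
\end{lem}

\begin{proof}
The complex $\cE$ is represented by a bounded complex of vector bundles. So it suffices to treat a vector bundle $V$ of rank $r\ge2$, by induction on $r$. Choose an ample line bundle $L$ on $Y$ such that $V_u\otimes L$ is globally generated and has no higher cohomology. After shrinking $T$, a general section of $V_u\otimes L$ extends to a section $s$ of $V\otimes L$.

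If $r>n$, then $s$ has no zeros over $u$, and so none after shrinking. Thus $V$ is an extension of a bundle of rank $r-1$ by $L^{-1}$.

If $r=n=2$, then $s$ vanishes transversely on the fibre over $u$, by Bertini's Theorem. After shrinking, its zero scheme $S$ is finite \'etale over $T$, and \'etale locally it is a disjoint union of graphs. The Koszul complex gives an exact sequence
\[
0\to L^{-1}\to V\to\det V\otimes L\to(\det V\otimes L)|_S\to0.
\]
The last line bundle is trivial on $S$ after shrinking again.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thmD}(a)}]
For $n\ge3$ use Theorem \ref{thmA}(a). For $n\le2$, apply Lemma \ref{ktheory} to $T=t_0(U)$, for an affine atlas $U$. Locally on $T$, a line bundle on $T\times Y$ is pulled back from a Poincar\'e bundle along a map $T\to\Pic(Y)$. The structure sheaf of a graph is pulled back from that of the diagonal along a map $T\to Y$.

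So on an \'etale neighbourhood of the given point, $\varphi^*[\omega_\cM]$ is a sum of classes pulled back from $\Pic(Y)$ and $Y$. Both are smooth, and taking a product shows that $\omega_\cM$ is extendable. If $n=1$ only $\Pic(Y)$ occurs. Its components are curves, so $H^3_\dR(\Pic(Y))=0$ and $\omega_\cM$ is exact at the given point. Now apply Theorem \ref{thmB}.
\end{proof}

Since $H^i(\bL_\cM|_E)\cong\Ext^{1-i}(E,E)^*$, Corollary \ref{coiso} gives:

\begin{cor}
Let $E$ be any perfect complex on a projective K3 or abelian surface. Near $E$, the classical moduli stack has a smooth atlas which is a coisotropic subscheme of a smooth algebraic symplectic variety of dimension $\dim\Ext^1(E,E)$, cut out by $\dim\Hom(E,E)$ equations.
\end{cor}

\subsection{Failure of \'etale local Hamiltonian reduction}\label{s52}

We prove Theorem \ref{thmD}(b). Suppose that $f:[\mu^{-1}(0)/G]\to\cM$ is such a morphism and preserves the symplectic forms. We may assume that $M$ is connected. Write $Z\subset M$ for the classical zero scheme of $\mu$. We will construct a $2$-form on $M$ with contradictory properties.
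\smallskip

\emph{Step 1: the action.} As $o$ is fixed, $T_oM\cong\Ext^1(E,E)$. The sheaves $\cO_C$ and $\cO_C(-1)$ are rigid, so
\[
T_oM\cong\Hom(\cO_C(-1),\cO_C)\oplus\Ext^2(\cO_C,\cO_C(-1)).
\]
Both summands have dimension $2$, and $G$ acts on them by inverse nontrivial characters $\chi^{\pm1}$. The reductive group $\ker\chi$ acts trivially on $T_oM$, and hence on $M$. So $G$ acts through $\bG_m$, with weights $1,1,-1,-1$ at $o$.
\smallskip

\emph{Step 2: skyscraper sheaves.} The sheaves $\cO_y$, for $y\in Y$, form an open substack $Y\times B\bG_m$ of $t_0(\cM)$. Let $Z^\circ\subset Z$ be its preimage. As $f$ is \'etale, $Z^\circ$ is smooth of dimension $3$, and has a smooth $G$-invariant map $\rho:Z^\circ\to Y$. Each fibre of $\rho$ is a finite union of orbits.

Choose $y\in C$ and a nonzero map $s:\cO_C(-1)\to\cO_C$ vanishing at $y$. The cones of $ts$, for $t\in\bA^1$, form a family with fibre $E$ at $t=0$ and $\cO_y$ elsewhere. \'Etale locally near $0$ it lifts to a curve in $Z$ through $o$. So $o$ lies in the closure of $\rho^{-1}(y)$, and hence in the closure of an orbit $Gz$ with $z\in Z^\circ$.

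A $0$-shifted closed $2$-form on $Y\times B\bG_m$ is a holomorphic $2$-form on $Y$. Let $\sigma$ be the one given by $\omega_\cM$. It vanishes nowhere, since $\omega_\cM$ is nondegenerate on each $\Ext^1(\cO_y,\cO_y)=T_yY$.
\smallskip

\emph{Step 3: a basic $2$-form on $M$.} The reduction is the Lagrangian intersection $[M/G]\times_{[\mathfrak g^*/G]}BG$, as in \cite{Cala,Safr}. The symplectic form on $[\mathfrak g^*/G]=T^*[1]BG$ is exact. Subtracting its primitive from the two Lagrangian structures gives degree $2$ de Rham classes on $[M/G]$ and $BG$. The class of the reduced form is the difference of their pullbacks. In particular, it is the restriction of a class on $[M/G]$.

Let $P=(\bA^2\setminus0)^2$, with the free scaling action of $G$, and consider the smooth varieties
\[
(Z^\circ\times P)/G\subset(M\times P)/G.
\]
The pullback of $\sigma$ to the first is logarithmic, and we have just shown that its class extends to the second. By Lemma \ref{log}(b), it is the restriction of a logarithmic $2$-form on $(M\times P)/G$.

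Pull this form back to $M\times P$. As $P$ is homotopy equivalent to $S^3\times S^3$, we have $H^2(M\times P,\C)=H^2(M,\C)$. By Lemma \ref{log}(b) again, the pullback comes from a $2$-form $\alpha$ on $M$. By construction, $\alpha$ is $G$-invariant, its contraction with the vector field of the $\bG_m$-action is zero, and
\begin{equation}\label{k3}
\alpha|_{Z^\circ}=\rho^*\sigma.
\end{equation}
That vector field has invertible linear part at $o$. So the vanishing of the contraction forces $\alpha|_o=0$.
\smallskip

\emph{Step 4: the contradiction.} Replacing $\chi$ by $\chi^{-1}$ if necessary, $z$ lies in the attracting set $L$ of $o$. This is a smooth surface by \cite{Bial}. It lies in $Z$, since $\mu$ is invariant and $\mu(o)=0$.

Choose functions $a_1,a_2$ of weight $1$ and $b_1,b_2$ of weight $-1$ which are \'etale coordinates on an invariant open neighbourhood of $o$. This neighbourhood contains $L$. We fix the sign of weights so that functions of negative weight vanish on $L$. Functions of weight zero are constant on $L$.

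In $\alpha$, the coefficient of $da_1\wedge da_2$ has weight $-2$. The coefficients of the $da_i\wedge db_j$ have weight $0$ and vanish at $o$. So all these coefficients vanish on $L$, and $\alpha|_z$ is a multiple of $db_1\wedge db_2$.

Both $db_1$ and $db_2$ vanish on the hyperplane $T_zL\subset T_zZ^\circ$. Hence $\alpha$ restricts to zero on $T_zZ^\circ$. This contradicts \eqref{k3}, because $\rho$ is smooth and $\sigma$ vanishes nowhere.\qed

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{AKSZ} M. Alexandrov, M. Kontsevich, A. Schwarz and O. Zaboronsky, {\it The geometry of the master equation and topological quantum field theory}, Internat. J. Modern Phys. A 12 (1997).

\bibitem{BBBJ} O. Ben-Bassat, C. Brav, V. Bussi and D. Joyce, {\it A `Darboux Theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015). arXiv:1312.0090.

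\bibitem{Bhat} B. Bhatt, {\it Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem{Bial} A. Bia\l ynicki-Birula, {\it Some theorems on actions of algebraic groups}, Ann. Math. 98 (1973).

\bibitem{BoGr} E. Bouaziz and I. Grojnowski, {\it A $d$-shifted Darboux theorem}, arXiv:1309.2197.

\bibitem{BMN} L. Brantner, K. Magidson and J. Nuiten, {\it Formal integration of derived foliations}, arXiv:2502.05257.

\bibitem{BBJ} C. Brav, V. Bussi and D. Joyce, {\it A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. 32 (2019). arXiv:1305.6302.

\bibitem{Cala} D. Calaque, {\it Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. 643 (2015).

\bibitem{CPTVV} D. Calaque, T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, {\it Shifted Poisson structures and deformation quantization}, J. Topol. 10 (2017).

\bibitem{Deli} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. I.H.E.S. 40 (1971).

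\bibitem{vGar} O. van Garderen, {\it Cyclic $A_\infty$-algebras and Calabi--Yau structures in the analytic setting}, arXiv:2306.00771.

\bibitem{Good} T. Goodwillie, {\it Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985).

\bibitem{GwPa} O. Gwilliam and D. Pavlov, {\it Enhancing the filtered derived category}, J. Pure Appl. Algebra 222 (2018).

\bibitem{HaSt} S. Halperin and J. Stasheff, {\it Obstructions to homotopy equivalences}, Adv. Math. 32 (1979).

\bibitem{Hart} R. Hartshorne, {\it On the de Rham cohomology of algebraic varieties}, Publ. Math. I.H.E.S. 45 (1975).

\bibitem{HSS} M. Hoyois, S. Scherotzke and N. Sibilla, {\it Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. 309 (2017).

\bibitem{Kalk} J. Kalkman, {\it BRST model for equivariant cohomology and representatives for the equivariant Thom class}, Comm. Math. Phys. 153 (1993).

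\bibitem{KlSt} C. Klim\v c\'\i k and T. Strobl, {\it WZW-Poisson manifolds}, J. Geom. Phys. 43 (2002).

\bibitem{KoSo} M. Kontsevich and Y. Soibelman, {\it Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry}, math.RA/0606241.

\bibitem{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e and G. Vezzosi, {\it Shifted symplectic structures}, Publ. Math. I.H.E.S. 117 (2013). arXiv:1111.3209.

\bibitem{Park} H. Park, {\it Shifted symplectic pushforwards}, arXiv:2406.19192.

\bibitem{Prid1} J.P. Pridham, {\it Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017).

\bibitem{Prid2} J.P. Pridham, {\it A note on \'etale atlases for Artin stacks and Lie groupoids, Poisson structures and quantisation}, arXiv:1905.09255.

\bibitem{PySa} B. Pym and P. Safronov, {\it Shifted symplectic Lie algebroids}, arXiv:1612.09446.

\bibitem{Royt} D. Roytenberg, {\it On the structure of graded symplectic supermanifolds and Courant algebroids}, Contemp. Math. 315 (2002).

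\bibitem{Safr} P. Safronov, {\it Quasi-Hamiltonian reduction via classical Chern--Simons theory}, Adv. Math. 287 (2016).

\bibitem{ToVa} B. To\"en and M. Vaqui\'e, {\it Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup. 40 (2007).

\bibitem{ToVe} B. To\"en and G. Vezzosi, {\it Homotopical Algebraic Geometry II: Geometric Stacks and Applications}, Mem. Amer. Math. Soc. 193 (2008), no. 902.

\end{thebibliography}
\end{document}
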